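\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity in the Li--Yau gradient estimate]{A short proof of rigidity in the Li--Yau gradient estimate for eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an eigenfunction on a compact manifold with non-negative Ricci curvature, where the boundary is empty, convex (Neumann condition) or mean convex (Dirichlet condition). We give a short proof that equality in the Li--Yau gradient estimate at one non-critical point forces equality everywhere, and we determine all manifolds on which this happens. They are the products with a circle or a segment found by Xu and Xue, together with some further models which their statement omits.
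\\[3mm]
Mathematics Subject Classification: 35B50, 53C24, 58J50.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A function with non-zero parallel gradient splits a complete manifold along its gradient flow. This is how the proof of the Cheeger--Gromoll theorem \cite{CG} ends. When $Rc\geq 0$, such functions also arise from equality in sharp gradient estimates.

For an eigenfunction $\Delta u=-\lambda u$ with $\max|u|=1$ on a compact manifold with $Rc\geq0$, the relevant estimate is
\begin{equation}\label{eq LY}
|\nabla u|^2+\lambda u^2\leq\lambda ,
\end{equation}
that is, $|\nabla\sin^{-1}u|^2\leq\lambda$ where $|u|<1$. It is due to Li--Yau \cite{LY} in the closed and Neumann cases; for the Dirichlet case see Payne--Stakgold \cite{PS} and Yang \cite{Yang}. Zhong--Yang \cite{ZY} refined it by a correction term depending on $u$, and Hang--Wang \cite{HW} applied the strong maximum principle to its left side.

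Equality at a non-critical point is well understood up to the critical set. For semilinear equations, equality spreads over a component of $\{\nabla u\neq0\}$ and the metric splits locally there; see Farina--Valdinoci \cite{FV} and Farina--Oc\'ariz \cite[Theorem 4]{FO}, and \cite{GZ}, \cite{EGM} for related results. The difficulty is to cross the critical set, where the elliptic operator in use becomes singular. The only earlier argument we know for this is that of Xu--Xue \cite{XX}. They split one component, expand the metric and $u$ in coordinates adapted to a critical hypersurface bounding it, construct a Hopf type barrier on the other side, and continue by induction.

Their main result \cite[Theorem 1.2]{XX} asserts that the manifold is then the product of a closed manifold with a circle (if there is no boundary) or with a segment (in the Neumann and Dirichlet cases). \emph{As printed, this is false in each of the three cases.}

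\begin{example}\label{ex}
Let $\mathbb S^1=\mathbb R/2\pi\mathbb Z$. On each of the following flat manifolds, $u=\cos t$ satisfies $\Delta u=-u$ and $|\nabla u|^2+u^2\equiv1$.
\begin{enumerate}
\item The Klein bottle $(\mathbb R\times\mathbb S^1)/\big((t,\theta)\sim(t+2\pi,-\theta)\big)$.
\item The solid torus $\mathbb S^1\times\overline{B^2}$, with $t\in\mathbb S^1$. The boundary is convex and $u$ satisfies the Neumann condition.
\item The M\"obius band $([-\frac\pi2,\frac\pi2]\times\mathbb S^1)/\big((t,\theta)\sim(-t,\theta+\pi)\big)$. The boundary is geodesic and $u$ vanishes on it.
\end{enumerate}
The first is not a product of circles. The other two have connected boundary, so neither is the product of a segment and a closed manifold.
\end{example}

We therefore keep the hypotheses of \cite{XX} and prove the conclusion with the list of models completed. Manifolds are connected, and $\mathcal N(u)$ is the number of components of $\{u\neq0\}$.

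\begin{theorem}\label{thm main}
Let $(M^n,g)$ be compact with $Rc\geq0$ and smooth, possibly empty, boundary. Let $\Delta u=-\lambda u$ with $\lambda>0$ and $\max|u|=1$, and assume one of the three boundary hypotheses below. Suppose that $|\nabla\sin^{-1}u|^2(p)=\lambda$ at a point $p$ with $|u(p)|<1$. Then equality holds in \eqref{eq LY} everywhere, and up to isometry
\[
M^n=(I\times N^{n-1})/\Gamma,\qquad u(t,x)=\cos(\sqrt\lambda\,t).
\]
Here $I\subset\mathbb R$ is a closed interval, $N$ is compact with $Rc\geq0$, and $\Gamma$ is a group of maps $t\mapsto\pm t+2\pi k/\sqrt\lambda$, $k\in\mathbb Z$, preserving $I$. The group $\Gamma$ also acts isometrically on $N$, and its diagonal action on $I\times N$ is free. Moreover:
\begin{enumerate}
\item If $\partial M=\emptyset$, then $\partial N=\emptyset$ and $I=\mathbb R$. Either $\Gamma\cong\mathbb Z$, $\mathcal N(u)$ is even and $I/\Gamma$ is a circle of radius $\frac{\mathcal N(u)}{2\sqrt\lambda}$; or $\Gamma$ is infinite dihedral and $I/\Gamma$ is a segment of length $\frac{\mathcal N(u)-1}{\sqrt\lambda}\pi$.
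\item If $\partial M\neq\emptyset$ is convex and $\partial_{\vec n}u=0$ on $\partial M$, then $\mathcal N(u)\geq2$. Either $\partial N=\emptyset$, $|\Gamma|\leq2$ and $I/\Gamma$ is a segment of length $\frac{\mathcal N(u)-1}{\sqrt\lambda}\pi$; or $\partial N$ is non-empty and convex, and $I,\Gamma$ are as in \textup{(1)}.
\item If $\partial M\neq\emptyset$ is mean convex and $u=0$ on $\partial M$, then $\partial N=\emptyset$. Either $\Gamma$ is trivial and $I$ is a segment of length $\frac{\mathcal N(u)}{\sqrt\lambda}\pi$; or $|\Gamma|=2$ and $I/\Gamma$ is a segment of length $\frac{\mathcal N(u)-1/2}{\sqrt\lambda}\pi$.
\end{enumerate}
\end{theorem}

\begin{remark}
The list cannot be shortened: on every such quotient, $\cos(\sqrt\lambda t)$ satisfies the hypotheses, provided it satisfies the boundary condition at the endpoints of $I$.

If $\partial N=\emptyset$ and $\Gamma$ acts trivially on $N$, then freeness excludes reflections. So $M=(I/\Gamma)\times N$, and we obtain exactly the three conclusions of \cite{XX}, with the same radius and lengths. The argument there misses the three manifolds of Example \ref{ex} at the following places, respectively. The final induction does not consider the isometry by which the last piece is glued to the first; Proposition 3.2 infers $\partial N=\emptyset$ from a splitting over an open interval; and the proof of Theorem 4.1 treats the critical hypersurface as two-sided. Quotients of cylinders by involutions are familiar from Kasue's eigenvalue rigidity theorem \cite{Kasue}.
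\end{remark}

Section \ref{sec est} contains the classical proof of \eqref{eq LY} by the $P$-function method (see \cite{PS}, \cite{Sperb}, \cite{FV}). Section \ref{sec local} carries equality across the critical set and splits the metric near every point. Section \ref{sec global} is a covering space argument. The only analytic results quoted are Bochner's formula and Hopf's maximum principle.

The simplification comes from proving equality everywhere \emph{before} doing any geometry. Take $\lambda=1$ and $Q=1-u^2-|\nabla u|^2$. The first observation is that the estimate improves itself wherever it is strict:
\[
Q\geq\epsilon(1-u^2)^2\qquad\text{on }\{Q>0\}.
\]
So $Q$ cannot vanish to infinite order at an interior point of $M$ on the edge of this set. The use of a barrier follows Hopf and \cite{XX}, and its form is in the spirit of \cite{ZY}. Since it is a polynomial in $u$, we need no preliminary splitting, no regularity of the critical set, and no expansion of the metric or of the operator. The second observation is that, once $Q\equiv0$, the tensor $du\otimes du-u\nabla^2u$ is parallel. It is smooth across the critical set, so there are no pieces to glue and no induction.

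\section{The sharp gradient estimate}\label{sec est}

From now on $M$, $u$ and $p$ are as in Theorem \ref{thm main}, and $g$ is rescaled so that $\lambda=1$. The point $p$ is not used in this section. Let $\vec n$ be the outward unit normal, $II(v,w)=\langle\nabla_v\vec n,w\rangle$ and $H=\operatorname{tr}II$. Convex means $II\geq0$, and mean convex means $H\geq0$. We identify vectors and covectors by the metric.

\begin{notation}
Define the smooth functions $s=1-u^2$ and $Q=s-|\nabla u|^2$ on $M$. On $\{\nabla u\neq0\}$ put
\[
\xi=\frac{\nabla u}{|\nabla u|},\qquad \mathscr Lf=\Delta f+\frac{2u}{|\nabla u|^2}\langle\nabla u,\nabla f\rangle .
\]
The hypothesis at $p$ says that $Q(p)=0<s(p)$.
\end{notation}

\begin{lemma}\label{lem comp}
On $\partial M$ we have $\partial_{\vec n}s=0$ and $\partial_{\vec n}Q\geq0$. On $\{\nabla u\neq0\}$ we have
\begin{align}
\mathscr LQ&=-2|\nabla^2u+u\,\xi\otimes\xi|^2-2Rc(\nabla u,\nabla u)\leq0,\label{eq LQ}\\
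\mathscr L(s^2)&=4(2-3s)|\nabla u|^2-4s(1-s).\label{eq Ls}
\end{align}
\end{lemma}

\begin{proof}
Both boundary conditions give $u\,\partial_{\vec n}u=0$, so $\partial_{\vec n}s=0$ and $\partial_{\vec n}Q=-2\nabla^2u(\vec n,\nabla u)$. In the Neumann case, differentiating $\langle\nabla u,\vec n\rangle=0$ along the tangent vector $\nabla u$ gives $\partial_{\vec n}Q=2II(\nabla u,\nabla u)$. In the Dirichlet case, $\nabla u$ is normal and $0=\Delta u=\nabla^2u(\vec n,\vec n)+H\partial_{\vec n}u$, so $\partial_{\vec n}Q=2H|\nabla u|^2$.

Bochner's formula and direct differentiation give
\[
-\tfrac12\Delta Q=|\nabla^2u|^2-u^2+Rc(\nabla u,\nabla u),\qquad
-\frac{u\langle\nabla u,\nabla Q\rangle}{|\nabla u|^2}=2u\nabla^2u(\xi,\xi)+2u^2 .
\]
Adding these proves \eqref{eq LQ}. Since $\mathscr Lu=u$, we have $\mathscr L(h(u))=h''(u)|\nabla u|^2+uh'(u)$. For $h(u)=(1-u^2)^2$ this is \eqref{eq Ls}.
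\end{proof}

We use Hopf's boundary point lemma and strong maximum principle \cite[Lemma 3.4, Theorem 3.5]{GT} in the following form.

\begin{quote}
\textbf{(MP)} Let a smooth function $f$ have a local minimum at $x\in M$, where $\nabla u(x)\neq0$. Suppose that $\mathscr Lf\leq0$ near $x$, and that $\partial_{\vec n}f(x)\geq0$ if $x\in\partial M$. Then $f$ is constant near $x$.
\end{quote}

\begin{theorem}\label{thm est}
We have $Q\geq0$ on $M$. If $Q(x)=0<s(x)$, then $Q$ vanishes near $x$.
\end{theorem}

\begin{proof}
Suppose $\min Q<0$. At every minimum point $|\nabla u|^2=s-Q>0$, so by (MP) the set of minimum points is open as well as closed. Thus $Q$ is a negative constant. But where $|u|=1$ we have $\nabla u=0$ (by the Neumann condition, if the point lies on $\partial M$), and hence $Q=0$. This contradiction proves $Q\geq0$.

If $Q(x)=0<s(x)$, then $x$ is a minimum point of $Q$ with $\nabla u(x)\neq0$, and (MP) applies again.
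\end{proof}

\section{The local splitting across the critical set}\label{sec local}

\begin{prop}\label{prop equality}
$Q\equiv0$ on $M$.
\end{prop}

\begin{proof}
Suppose that the open set $W=\{Q>0\}$ is non-empty. Note that $s\geq Q>0$ on $W$. By Theorem \ref{thm est}, we have $p\notin\overline W$ and
\begin{equation}\label{eq edge}
Q=s=0\qquad\text{on }\overline W\setminus W.
\end{equation}

\textbf{Step (1)}. By \eqref{eq edge}, the compact set $\overline W\cap\{s\geq\frac13\}$ lies in $W$. Choose $\epsilon\in(0,1)$ with $Q\geq\epsilon$ on this set. We claim that
\begin{equation}\label{eq barrier}
Q\geq\epsilon s^2\qquad\text{on }\overline W.
\end{equation}
Otherwise $f=Q-\epsilon s^2$ has a negative minimum over $\overline W$, at a point $x$. Then $x\in W$ by \eqref{eq edge}, and $0<s(x)<\frac13$ by the choice of $\epsilon$. At $x$ we therefore have
\[
2-3s>1,\qquad |\nabla u|^2=s-Q>s(1-s)>0 .
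\]
By \eqref{eq LQ} and \eqref{eq Ls}, $\mathscr Lf<0$ near $x$. Also $\partial_{\vec n}f\geq0$ on $\partial M$. So (MP) makes $f$ constant near $x$, contradicting $\mathscr Lf<0$.

\textbf{Step (2)}. The interior of $M$ is connected and meets both $W$ and $M\setminus\overline W$. So it contains a point $q\in\overline W$ which is a limit of points of $M\setminus\overline W$. Since $Q=0$ on that open set, $Q$ vanishes to infinite order at $q$.

By \eqref{eq edge}, $u(q)^2=1$ and $\nabla u(q)=0$, so $\Delta s(q)=2$. Hence, in suitable normal coordinates centered at $q$, we have $\partial_1^2s\geq2a>0$ on a ball $B_{2\delta}$, for some constant $a$. Given $x\in W\cap B_\delta$, choose the sign so that $\pm\partial_1s(x)\geq0$. Then
\[
s(x\pm re_1)\geq s(x)+ar^2>0\qquad(0\leq r\leq\delta).
\]
By \eqref{eq edge}, this segment cannot leave $W$. So \eqref{eq barrier} and $Q\geq0$ give
\[
Q(x+re_1)+Q(x-re_1)\geq\epsilon a^2r^4\qquad(0\leq r\leq\delta).
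\]
Letting $x\to q$ within $W$, we contradict the infinite order of vanishing at $q$.
\end{proof}

We use the same letters for functions and tensors on $M$ and for their lifts to covering spaces.

\begin{prop}\label{prop parallel}
The tensor $T=du\otimes du-u\nabla^2u$ is parallel on $M$. On the universal cover $\widetilde M$ there is a smooth function $t$, with parallel unit gradient, such that $T=dt\otimes dt$ and $u=\cos t$.
\end{prop}

\begin{proof}
The open set $U=\{|u|<1\}$ is dense, because $\Delta u=-u$ prevents $u$ from being a non-zero constant on an open set. On $U$, Proposition \ref{prop equality} and \eqref{eq LQ} give
\[
|\nabla u|^2=1-u^2>0,\qquad\nabla^2u=-u\,\xi\otimes\xi .
\]
Hence $T=\xi\otimes\xi$ on $U$. Also $\nabla_v\xi$ is the component of $\nabla_v\nabla u/|\nabla u|$ orthogonal to $\xi$, which is zero. So $\nabla T=0$ on $U$, and by density on $M$.

On the simply connected $\widetilde M$ it follows that $T=X\otimes X$ for a parallel unit field $X$, and that $X=\nabla t$ for some function $t$. Over $U$ we have $X=\pm\xi$, so
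\[
du=(Xu)\,dt,\qquad d(Xu)=-u\,dt .
\]
By density these identities hold everywhere. They say that $(u-iXu)e^{-it}$ is constant, and its modulus is $1$ because $Q=0$. After adding a constant to $t$ we get $u-iXu=e^{it}$.
\end{proof}

\section{The global splitting}\label{sec global}

\begin{proof}[Proof of Theorem \ref{thm main}]
Equality in \eqref{eq LY} is Proposition \ref{prop equality}. It remains to identify $M$.

\textbf{Step (1)}. Deck transformations of $\widetilde M$ preserve $dt\otimes dt$ and $\cos t$, so they change $t$ into $\pm t+2\pi k$ with $k\in\mathbb Z$. This defines a homomorphism from the deck group to the isometries of $\mathbb R$. Let $\Gamma$ be its image, and let $\widehat M$ be the quotient of $\widetilde M$ by its kernel. Then $t$ and $X=\nabla t$ descend to the complete manifold $\widehat M$. The group $\Gamma$ acts freely and isometrically on $\widehat M$, with $M=\widehat M/\Gamma$ and $t\circ\gamma=\gamma\circ t$.

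On $\partial\widehat M$, the identity $u\,\partial_{\vec n}u=0$ reads $\sin(2t)\,\partial_{\vec n}t=0$. So on the open subset of $\partial\widehat M$ where $\partial_{\vec n}t\neq0$, the function $t$ takes values in $\frac\pi2\mathbb Z$ and is locally constant, whence $X=\pm\vec n$. Thus $\partial_{\vec n}t\in\{0,\pm1\}$, and each boundary component is of one of two kinds: a \emph{side}, to which $X$ is tangent, or an \emph{end}, on which $X$ is normal and $t$ is a constant in $\frac\pi2\mathbb Z$.

\textbf{Step (2)}. Let $N$ be a component of a non-empty level set $t^{-1}(c)$ with $c\notin\frac\pi2\mathbb Z$. It meets $\partial\widehat M$ only in sides, and orthogonally. It covers a component of the compact hypersurface $u^{-1}(\cos c)\subset M$. This covering is injective, since no non-trivial element of $\Gamma$ fixes $c$. So $N$ is compact.

Let $\varphi$ be the flow of $X$, and let $I\ni c$ be the largest interval such that
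\[
\Phi:I\times N\to\widehat M,\qquad\Phi(\tau,x)=\varphi_{\tau-c}(x)
\]
is defined. By completeness a flow line stops only on reaching an end, and $I$ is closed. Since $X$ is a parallel unit field and $t(\Phi(\tau,x))=\tau$, the map $\Phi$ is a proper isometric embedding of the Riemannian product.

Suppose $b$ is an endpoint of $I$. The compact slice $\Phi(\{b\}\times N)$ meets an end, for otherwise the flow would continue. That end is open and closed in $t^{-1}(b)$, so it contains the whole slice. In this case $\partial N=\emptyset$, because a flow line starting on a side stays on it.

Thus, whether or not $I$ has endpoints, $\Phi$ is an embedding between $n$-manifolds which takes boundary to boundary. Its image is therefore open, and it is closed by properness. Hence $\widehat M=I\times N$. In particular $N$ has $Rc\geq0$, and $\partial N$ is convex if $\partial M$ is. The group $\Gamma$ permutes both the level sets of $t$ and the flow lines of $X$, so it acts diagonally.

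\textbf{Step (3)}. The quotient $I/\Gamma$ is compact, and a half-line has no non-trivial isometry. So there are two possibilities:
\begin{itemize}
\item $I$ is compact, $\partial N=\emptyset$, and $\Gamma$ is trivial or generated by one reflection;
\item $I=\mathbb R$, $\partial\widehat M=\mathbb R\times\partial N$, and $\Gamma$ is infinite cyclic or infinite dihedral.
\end{itemize}
If $\partial M=\emptyset$, only the second can occur. In the Dirichlet case only the first can occur, since $\cos t$ does not vanish identically on $\mathbb R$.

The projection $M\to I/\Gamma$ is open and has connected fibers. So $\mathcal N(u)$ is the number of components of $\{\cos t\neq0\}$ in $I/\Gamma$. If $\Gamma\cong\mathbb Z$, then $I/\Gamma$ is a circle of length $2\pi k$ with $k\geq1$, and $\mathcal N(u)=2k$.

Otherwise $I/\Gamma$ is a segment, of length $\ell>0$ say. An endpoint which comes from a reflection or from a Neumann end lies in $\pi\mathbb Z$. One which comes from a Dirichlet end lies in $\frac\pi2+\pi\mathbb Z$. If $d\in\{0,1,2\}$ endpoints are of the latter kind, counting the zeros of $\cos t$ gives
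\[
\ell=\Big(\mathcal N(u)-1+\frac d2\Big)\pi .
\]
In cases (1) and (2) we have $d=0$, and so $\mathcal N(u)\geq2$. In case (3) we have $d=2$ if $\Gamma$ is trivial, and $d=1$ otherwise. Undoing the rescaling divides all lengths by $\sqrt\lambda$, which gives (1)--(3).
\end{proof}

\end{document}
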